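\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[$L\log L$ estimate for singular solutions]{A short proof of the $W^{2,1}$ estimate for singular solutions to the Monge-Amp\`{e}re equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Mooney's interior $L\log^{\epsilon}L$ estimate for the second derivatives of singular solutions to the Monge-Amp\`{e}re equation. The proof is a single covering argument, and it gives $\epsilon=1$ in every dimension.
\end{abstract}
\maketitle

\section{Introduction}

The Sobolev regularity of convex solutions to
$$\det D^2u=f,\qquad 0<\lambda\le f\le\Lambda,$$
depends on whether $u$ is strictly convex. In the strictly convex case, Caffarelli \cite{C2} proved $W^{2,p}$ estimates when $f$ is close to a constant. For general $f$, De Philippis and Figalli \cite{DF} showed that $D^2u$ is locally in $L\log^kL$ for all $k$. This was improved to $L^{1+\epsilon}$ by De Philippis, Figalli and Savin \cite{DFS} and by Schmidt \cite{S}.

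Without strict convexity, Mooney proved that $u\in W^{2,1}_{loc}$ (see \cite{M1}), and then that $\Delta u$ satisfies an interior $L\log^{\epsilon}L$ estimate for some small $\epsilon(n)>0$ (see \cite[Theorem 1.1]{M2}). Lyu \cite{L} recently obtained the first of these results by a different method, which applies to $k$-Hessian equations. In this paper we give a short proof of the second, with $\epsilon=1$.

\begin{thm}\label{Main}
Let $u$ be a convex Alexandrov solution to
$$\lambda\le\det D^2u\le\Lambda\quad\text{in }B_1\subset\mathbb{R}^n,\qquad \|u\|_{L^\infty(B_1)}\le K.$$
Then $u\in W^{2,1}(B_{1/2})$ and
$$\int_{B_{1/2}}\Delta u\,\log(1+\Delta u)\,dx\le C(n,\lambda,\Lambda,K).$$
\end{thm}

For $n\ge3$, an example in \cite{M2} shows that the logarithm cannot be raised to a large power. We do not address the optimal power.

The proof in \cite{M2} divides $B_{1/2}$ according to the height of the largest compactly contained section at each point. Where this height is large, it applies the $W^{2,1+\epsilon}$ estimate and counts sections. Where it is small, it finds a logarithmic gain by iterating over the heights of sections, and converts the gain into Monge-Amp\`{e}re mass by induction on their axes. We need none of these steps, nor the theory of sections from \cite{C1} and \cite{CG}. We use only John's lemma and textbook facts about convex functions and measures.

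Our starting point is the inequality
$$\int_{\{\Delta u>t\}}\Delta u\,dx\le Ct\,|\{\Delta u>ct\}|,$$
proved locally for strictly convex solutions in \cite{DF} and \cite{DFS}. The main observation is that it survives for singular solutions if $\Delta u$ is replaced on the right by $\det(I+D^2u)$. This function is still locally integrable, and it is large both when $D^2u$ has a large eigenvalue and when it has a small one. Long sections, which are the obstacle in the singular case, force a small eigenvalue on half of their volume, so they become the easy case.

The choice of a section of prescribed eccentricity, followed by Chebyshev's inequality and a Vitali covering, is taken from \cite{DFS}. The idea of measuring singularities by the Monge-Amp\`{e}re mass of $u+\frac12|x|^2$ is Mooney's \cite{M1}. Instead of the usual sections we use sublevel sets of second differences. Up to truncation these are projections of Macbeath regions \cite{Mac} of the epigraph of $u$. Their engulfing property, which holds for every convex function, is a version of a lemma of Ewald, Larman and Rogers \cite{ELR}. Macbeath regions of an epigraph were recently used by Chen, Li, Li, Liu and Wu \cite{CLLLW} to cover the singular set in optimal transport.

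Section \ref{Prelim} introduces these sets and proves the covering lemma. Section \ref{Key} deduces Theorem \ref{Main} from an estimate in one such set, and Section \ref{Behavior} proves that estimate.

\section{Preliminaries}\label{Prelim}

For a convex function $v$, let $Mv(E)=|\partial v(E)|$ be its Monge-Amp\`{e}re measure (see \cite{Gut}). Throughout, $u$ is as in Theorem \ref{Main}, so that $\lambda\,dx\le Mu\le\Lambda\,dx$. The letters $c,C$ denote positive constants depending only on $n,\lambda,\Lambda$ and $K$. By convexity, the subgradients of $u$ in $B_{7/8}$ have length at most $L=16K$.

We use three classical facts.
\begin{enumerate}
\item[(a)] (John \cite{J}). If $S\subset\mathbb{R}^n$ is compact and convex with nonempty interior, then there are a point $p$ and a positive definite symmetric matrix $A$ such that $A\overline{B}_1\subset S-p\subset A\overline{B}_n$. If $S=-S$, one can take $p=0$.
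\item[(b)] (Alexandrov; see \cite[Chapter 6]{EG} and \cite[Section 4]{McC}). A convex function $v$ has a second order Taylor expansion almost everywhere. The pointwise Hessian $D^2v$ is the density of the absolutely continuous part of the distributional Hessian, which is a nonnegative matrix-valued measure. Likewise, $\det D^2v$ is the density of the absolutely continuous part of $Mv$.
\item[(c)] (See \cite[Theorem 7.15]{R}). The singular part of a locally finite measure $\nu\ge0$ is concentrated on the points $x$ where $r^{-n}\nu(B_r(x))\to\infty$ as $r\to0$.
\end{enumerate}

We write $u_{ii}$ and $\Delta u$ for the pointwise derivatives, and $\mu_i$ and $\mu=\sum_i\mu_i$ for the corresponding distributional derivatives. Thus $0\le u_{ii}\,dx\le\mu_i$. Let
$$J=\det(I+D^2u).$$
Applying (b) to $v=u+\frac12|x|^2$ gives
\begin{equation}\label{JIntegral}
\int_{B_{3/4}}J\,dx\le Mv(B_{3/4})\le|B_{L+1}|.
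\end{equation}
Moreover, $J$ bounds both the largest eigenvalue of $D^2u$ and the product of the $n-1$ largest. Since $\det D^2u\ge\lambda$, in any orthonormal coordinates we have
\begin{equation}\label{JPointwise}
J\ge u_{ii}\quad\text{and}\quad J\ge\frac{\lambda}{u_{ii}}\qquad\text{a.e., for }i=1,\dots,n.
\end{equation}

\begin{lem}\label{Cutoff}
Let $A=\operatorname{diag}(a_1,\dots,a_n)$ with $a_i>0$, and let $\ell$ be affine. If $0\le u-\ell\le h$ in $x+AB_1\subset B_1$, then
$$\mu_i(x+AB_{1/2})\le C(n)\,\frac{h}{a_i^2}\,\det A.$$
\end{lem}

\begin{proof}
Fix $0\le\varphi\in C_c^\infty(B_1)$ with $\varphi=1$ in $B_{1/2}$, and let $\psi(y)=\varphi(A^{-1}(y-x))$. Then $\int\psi\,d\mu_i=\int(u-\ell)\psi_{ii}\,dy$, and $|\psi_{ii}|\le C(n)a_i^{-2}$.
\end{proof}

For $x\in B_{3/4}$ and $|z|\le1/8$, let
$$\delta_x(z)=u(x+z)+u(x-z)-2u(x).$$
This function of $z$ is even and convex, and $0\le\delta_x(z)\le2L|z|$. We define the \emph{symmetric section} of height $h>0$ by
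$$Q_h(x)=\{z\in\overline{B}_{1/8}:\ \delta_x(z)\le h\}.$$
It is a compact, convex, symmetric neighborhood of the origin. It increases with $h$, and $Q_{2h}(x)\subset2Q_h(x)$. If $\ell$ is a supporting affine function of $u$ at $x$, then $\delta_x(z)$ is the sum of the two nonnegative numbers $(u-\ell)(x\pm z)$. Hence
\begin{equation}\label{Trapped}
0\le u-\ell\le h\quad\text{in }x+Q_h(x).
\end{equation}

\begin{lem}\label{Engulfing}
If $x,y\in B_{3/4}$ and $y-x\in\frac18Q_h(x)$, then
$$Q_h(x)\subset4Q_h(y)\quad\text{and}\quad Q_h(y)\subset4Q_h(x).$$
\end{lem}

\begin{proof}
The first inclusion needs only $y-x\in\frac12Q_h(x)$. Indeed, for $z\in\frac12Q_h(x)$ the points $y$ and $y\pm z$ then lie in $x+Q_h(x)$, so $\delta_y(z)\le2h$ by \eqref{Trapped}. Thus $\frac12Q_h(x)\subset Q_{2h}(y)\subset2Q_h(y)$. It follows that $x-y\in\frac18Q_h(x)\subset\frac12Q_h(y)$, so we may exchange $x$ and $y$ to get the second inclusion.
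\end{proof}

From now on we fix $\sigma=\frac1{100n}$.

\begin{lem}\label{Covering}
Let $E\subset B_{1/2}$ and let $h:E\to(0,L]$. There are at most countably many points $x_j\in E$ such that, with $Q_j=Q_{h(x_j)}(x_j)$, the sets $x_j+\sigma Q_j$ are disjoint and the sets $x_j+33\sigma Q_j$ cover $E$.
\end{lem}

\begin{proof}
For $k=0,1,\dots$ in turn, consider the sets $x+\sigma Q_{h(x)}(x)$ with $2^{-k-1}L<h(x)\le2^{-k}L$. Select a maximal family of them that are disjoint from each other and from those already selected. The selected sets have nonempty interior, so there are at most countably many.

Let $x\in E$. By maximality, $x+\sigma Q_{h(x)}(x)$ shares a point $y$ with a selected set $x_j+\sigma Q_j$ such that $h(x)\le2h(x_j)$. Applying Lemma \ref{Engulfing} twice, we get
$$Q_{h(x)}(x)\subset4Q_{h(x)}(y)\subset8Q_{h(x_j)}(y)\subset32Q_j.$$
Therefore $x-x_j=(x-y)+(y-x_j)\in33\sigma Q_j$.
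\end{proof}

\section{The Key Proposition and Proof of Theorem \ref{Main}}\label{Key}

For $x\in B_{1/2}$ define
$$\Theta(x)=\sup_{0<|z|\le1/8}\frac{\delta_x(z)}{|z|^2}\in[0,\infty].$$
This function is lower semicontinuous, and $\Delta u\le n\Theta$ almost everywhere.

\begin{prop}\label{KeyProp}
Let $x\in B_{1/2}$ and $\Theta(x)>t>16L$. Then for some $h\in(0,L]$, the set $Q=Q_h(x)$ satisfies
\begin{enumerate}
\item[(i)] $\mu(x+33\sigma Q)\le Ct\,|Q|$,
\item[(ii)] $|\{J>ct\}\cap(x+\sigma Q)|\ge\frac12|\sigma Q|$.
\end{enumerate}
\end{prop}

We postpone the proof to the next section.

\begin{proof}[\textbf{Proof of Theorem \ref{Main}}]
Let $E_t=\{x\in B_{1/2}:\Theta(x)>t\}$. For $t>16L$, apply Lemma \ref{Covering} to $E_t$ with the heights given by Proposition \ref{KeyProp}. The sets $x_j+\sigma Q_j$ are disjoint and lie in $B_{3/4}$, so
$$\mu(E_t)\le Ct\sum_j|Q_j|\le Ct\,|\{J>ct\}\cap B_{3/4}|.$$
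For $t\le16L$ we use the bound $\mu(B_{1/2})\le C$, which is Lemma \ref{Cutoff} with $A=I$ and $\ell=-K$. By Fubini's theorem and \eqref{JIntegral},
\begin{equation}\label{LogBound}
\int_{B_{1/2}}\log(1+\Theta)\,d\mu=\int_0^\infty\frac{\mu(E_t)}{1+t}\,dt\le C+C\int_{B_{3/4}}J\,dx\le C.
\end{equation}

In particular $\Theta(x)<\infty$ for $\mu$-almost every $x\in B_{1/2}$. Let $\ell$ be a supporting affine function at such a point. For $r\le1/8$ we have $0\le u-\ell\le\Theta(x)r^2$ in $B_r(x)$, so $\mu(B_{r/2}(x))\le C\Theta(x)r^n$ by Lemma \ref{Cutoff}. By (c), $\mu$ has no singular part in $B_{1/2}$. The distributional Hessian is dominated by its trace $\mu$, so $u\in W^{2,1}(B_{1/2})$. Since $d\mu=\Delta u\,dx$ and $\log(1+\Delta u)\le n\log(1+\Theta)$, the theorem follows from \eqref{LogBound}.
\end{proof}

\section{Quantitative Behavior of Symmetric Sections}\label{Behavior}

It remains to prove Proposition \ref{KeyProp}. We begin with a variant of Alexandrov's estimate, in which growth is assumed in only one of each pair of opposite directions.

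\begin{lem}\label{Alexandrov}
Let $R=16n^2$, and let $w\ge0$ be convex in a neighborhood of $\overline{B}_R$. If $w(0)=0$ and $w(z)+w(-z)\ge1$ whenever $|z|=2n$, then
$$Mw(B_R)\ge|B_{1/R}|.$$
\end{lem}

\begin{proof}
The set
$$P=\{p\in\mathbb{R}^n:\ p\cdot z\le w(z)+1\text{ for all }z\in\overline{B}_R\}$$
is compact and convex, and contains $0$. Given a unit vector $e$, choose $y=\pm2ne$ with $w(y)\ge1/2$, and let $q\in\partial w(y)$. Then $q\cdot y\ge w(y)\ge1/2$, so there is $\theta\in(0,1]$ with $\theta q\cdot y=1/2$. For all $z\in\overline{B}_R$,
$$w(z)\ge\theta w(z)\ge\theta q\cdot(z-y)=\theta q\cdot z-\tfrac12.$$
Thus $\theta q\in P$ and $|\theta q\cdot e|=\frac1{4n}$. This shows that $P$ has width at least $\frac1{4n}$ in every direction. By (a), $P$ contains a closed ball of radius $\frac1{8n^2}=\frac2R$. Call its center $p_0$.

If $|p-p_0|<1/R$ and $|z|=R$, then $p_0+2z/R^2\in P$, and so
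$$w(z)\ge p_0\cdot z+1>p\cdot z.$$
Since $w(0)=0$, the minimum of $w(z)-p\cdot z$ over $\overline{B}_R$ is attained in $B_R$. Hence $B_{1/R}(p_0)\subset\partial w(B_R)$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{KeyProp}}]
\textbf{Step 1: Choice of the height.} The continuous function $r\mapsto r^{-2}\max_{|z|=r}\delta_x(z)$ exceeds $t$ somewhere in $(0,1/8]$, and is at most $16L<t$ at $r=1/8$. Thus for some $r\in(0,1/8)$ we have
$$h:=\max_{|z|=r}\delta_x(z)=tr^2.$$
Since $h\le2Lr$, we get $h\le L$ and
\begin{equation}\label{Height}
ht=h^2/r^2\le4L^2.
\end{equation}

Let $Q=Q_h(x)$. By (a), after a rotation of coordinates,
$$A\overline{B}_1\subset Q\subset A\overline{B}_n,\qquad A=\operatorname{diag}(a_1,\dots,a_n),\quad 0<a_1\le\dots\le a_n.$$
Since $\overline{B}_r\subset Q$, we have $r\le na_1$. If $|z|=r$ and $\delta_x(z)=h$, then by convexity $sz\notin Q$ for all $s>1$, so $a_1\le r$. Therefore
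\begin{equation}\label{ShortAxis}
t\le h/a_1^2\le n^2t.
\end{equation}

\textbf{Step 2: Upper bounds.} Since $33\sigma Q\subset AB_{1/2}$, Lemma \ref{Cutoff} and \eqref{Trapped} give
$$\int_{x+\sigma Q}u_{ii}\,dy\le\mu_i(x+33\sigma Q)\le C\frac{h}{a_i^2}|Q|.$$
Summing over $i$ and using \eqref{ShortAxis} proves (i). Furthermore, by Chebyshev's inequality there is a set $G\subset x+\sigma Q$ with $|G|\ge\frac12|\sigma Q|$ such that
\begin{equation}\label{GoodSet}
u_{ii}\le Ch/a_i^2\quad\text{in }G,\qquad i=1,\dots,n.
\end{equation}

\textbf{Step 3: Lower bound.} To prove (ii) it suffices to show that $J\ge ct$ almost everywhere in $G$. Let $R$ be as in Lemma \ref{Alexandrov}.

\emph{Case 1: $Ra_n>1/8$.} By \eqref{GoodSet} and \eqref{Height}, $u_{nn}\le Ch\le C/t$ in $G$. Hence $J\ge\lambda/u_{nn}\ge ct$ by \eqref{JPointwise}.

\emph{Case 2: $Ra_n\le1/8$.} Let $\ell$ be a supporting affine function of $u$ at $x$. Then
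$$w(z)=h^{-1}(u-\ell)(x+Az)$$
is defined in a neighborhood of $\overline{B}_R$. If $|z|=2n$, then $Az\in\overline{B}_{1/8}\setminus Q$, so $w(z)+w(-z)=\delta_x(Az)/h>1$. Lemma \ref{Alexandrov} and the upper bound on $Mu$ give
$$|B_{1/R}|\le Mw(B_R)\le\Lambda h^{-n}(\det A)^2|B_R|,$$
that is, $h^n\le Ca_1^2\cdots a_n^2$. The determinant of a nonnegative symmetric matrix is at most the product of its diagonal entries. By \eqref{GoodSet} and \eqref{ShortAxis}, almost everywhere in $G$ we therefore have
$$\lambda\le u_{11}u_{22}\cdots u_{nn}\le Cu_{11}\frac{h^{n-1}}{a_2^2\cdots a_n^2}\le Cu_{11}\frac{a_1^2}{h}\le\frac{Cu_{11}}{t}.$$
Hence $J\ge u_{11}\ge ct$ by \eqref{JPointwise}, which completes the proof.
\end{proof}

\end{document}
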